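\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\LARGE\bf A Short Proof of the Theorem on Three and Fourfold}

\medskip
\centerline{\LARGE\bf Translative Tiles in Three-Dimensional Space}

\bigskip\bigskip
\centerline{\begin{minipage}{12.5cm}
{\bf Abstract.} This paper gives a short proof of a theorem of Han, Sriamorn, Yang and Zong: {\it A convex body which tiles $\mathbb{E}^3$ by translations with multiplicity at most four is a parallelohedron.} The theorem and their bounds for five and sixfold tiles all follow from one inequality: a belt of a $k$-fold translative tile has at most $\max\{6,4k-10\}$ facets. For sixfold tiles, the bound is then lowered from fourteen to the best possible value, ten.
\end{minipage}}

\vspace{0.6cm}
\noindent
{\Large\bf 1. Introduction}

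\medskip\noindent
Consider a convex body $K$ and a discrete multiset $X$ in $\mathbb{E}^n$, and a positive integer $k$. The family $K+X$ is a {\it $k$-fold translative tiling}, and $K$ is a {\it $k$-fold translative tile}, if each point of $\mathbb{E}^n$ lies in at least $k$ members of the family and in the interiors of at most $k$ of them. A convex body which admits such a tiling with $k=1$ and with $X$ a lattice is a {\it parallelohedron}.

The case $k=1$ is classical. Fedorov \cite{fedo} listed the parallelohedra of $\mathbb{E}^2$ and $\mathbb{E}^3$ in 1885, and Minkowski \cite{mink} established the central symmetry of parallelohedra in 1897. Venkov \cite{venk} in 1954 and McMullen \cite{mcmu} in 1980 showed that each onefold translative tile is a parallelohedron, and that these bodies can be recognized by their belts.

The study of higher multiplicities began with Furtw\"angler \cite{furt} in 1936. Multiple tilings of the plane were investigated by Bolle \cite{boll}, Kolountzakis \cite{kolo} and Liu \cite{liu}, among others. In 2012, Gravin, Robins and Shiryaev \cite{grs} extended Minkowski's symmetry conditions to every $k$. Yang and Zong \cite{yz0,yz2} then found that {\it five is the least multiplicity for which the plane has a convex tile other than a parallelogram or a centrally symmetric hexagon.} In $\mathbb{E}^3$, Han, Sriamorn, Yang and Zong settled the case $k=2$ in \cite{two} and the cases $k=3,4$ in \cite{hsyz}. They also proved in \cite{hsyz} that a belt has at most ten facets when $k=5$ and at most fourteen when $k=6$, and the first of these bounds is used in their classification \cite{five} of the fivefold tiles.

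This paper establishes the following statements. Theorem 1, and the cases $k=5,6$ of Theorem 2, are due to those authors. Theorem 3 sharpens Theorem 4 of \cite{hsyz}.

\medskip\noindent
{\bf Theorem 1.} {\it For $k\le 4$, each $k$-fold translative tile in $\mathbb{E}^3$ is a parallelohedron, and so is a parallelotope, a hexagonal prism, a rhombic dodecahedron, an elongated dodecahedron or a truncated octahedron.}

\medskip\noindent
{\bf Theorem 2.} {\it A belt of a $k$-fold translative tile in $\mathbb{E}^3$ has at most $\max\{6,4k-10\}$ facets.}

\medskip\noindent
{\bf Theorem 3.} {\it No belt of a sixfold translative tile in $\mathbb{E}^3$ has more than ten facets.}

\medskip
Prisms over the decagons of \cite{yz2} and \cite{zong} show that belts of ten facets do occur for $k=5$ and $k=6$.

The proof in \cite{hsyz} arranges the tiles around a suitably generic point into adjacent wheels, and treats belts of $8$, $10$, $12$, $14$ and at least $16$ facets in five separate lemmas, by inspecting the possible wheels. Here no generic points are needed, because the tile is made half-open, and the wheels are replaced by one linear identity. There remain two alternatives. If an edge of one tile meets a facet of another between its two edges of that direction, we compare two diagonals of a polygon. If this never happens, the union of the edges has many periods, and these put an edge point inside three tiles.

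Several ingredients come from earlier work. The angle count (5), the use of the two ends of a facet in Lemma 6, and the four translates and two diagonals at the end of Lemma 7 are adapted from the planar arguments of Yang and Zong \cite{yz0,yz2}, in particular Case 3 of Lemma 3 in \cite{yz0}. The sets $R_i$, and inclusions of the form (3), appear in \cite{hsyz}. Identity (4) is a local form of the cancellation between opposite faces used in \cite{kolo,grs}. The relations between the periods in Lemma 8 occur, for polygons, in \cite{liu}. All of these are proved below, and only the three results of Section 2 are quoted.

\vspace{0.6cm}
\noindent
{\Large\bf 2. Some Known Results}

\medskip\noindent
{\bf Definition 1.} A {\it zonotope} is a Minkowski sum of finitely many segments. The {\it belt} of a three-dimensional zonotope determined by one of its edges is the set of facets parallel to that edge.

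\medskip\noindent
{\bf Lemma 1 (Fedorov \cite{fedo}).} {\it Each parallelohedron in $\mathbb{E}^3$ is of one of the five types named in Theorem 1.}

\medskip\noindent
{\bf Lemma 2 (Venkov \cite{venk} and McMullen \cite{mcmu}).} {\it A centrally symmetric convex polytope with centrally symmetric facets, in particular a zonotope, is a parallelohedron if each of its belts has four or six facets.}

\medskip\noindent
{\bf Lemma 3 (Gravin, Robins and Shiryaev \cite{grs}; see also \cite[Appendix]{liu}).} {\it For every $k$, a $k$-fold translative tile in $\mathbb{E}^3$ is a zonotope.}

\vspace{0.6cm}
\noindent
{\Large\bf 3. Half-Open Zonotopes}

\medskip\noindent
Let $P$ be a three-dimensional zonotope, generated by pairwise non-parallel vectors. Fix a generator ${\bf h}$, call its direction vertical, and let a bar denote the orthogonal projection onto ${\bf h}^\perp$. Reversing a generator only translates $P$, so we may suppose that the projections of the other generators lie in an open half-plane. Group these generators by the directions of their projections, and number the groups $1,\ldots,m$ counterclockwise. Let $R_i$ be the sum of the segments $[{\bf o},{\bf u}]$ with ${\bf u}$ in the $i$th group, let ${\bf g}_i$ be the sum of these ${\bf u}$, and put ${\bf e}_i=\overline{\bf g}_i$. Then, up to a translation,
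$$P=[{\bf o},{\bf h}]+R_1+\cdots+R_m,\qquad R_i={\bf g}_i-R_i,\qquad \overline{R}_i=[{\bf o},{\bf e}_i].\eqno(1)$$
The only points of $R_i$ over the ends of $[{\bf o},{\bf e}_i]$ are ${\bf o}$ and ${\bf g}_i$. Write $R'_i=R_i\setminus\{{\bf o},{\bf g}_i\}$.

Read the indices modulo $2m$, with ${\bf g}_{i+m}=-{\bf g}_i$, ${\bf e}_{i+m}=-{\bf e}_i$, $R_{i+m}=-R_i$ and $R'_{i+m}=-R'_i$. Put ${\bf p}_1={\bf o}$ and ${\bf p}_{i+1}={\bf p}_i+{\bf g}_i$. The polygon $Q=\overline{P}$ is centrally symmetric, its vertices in counterclockwise order are the $2m$ points ${\bf q}_i=\overline{\bf p}_i$, and the belt parallel to ${\bf h}$ has $2m$ facets. Since $P-{\bf p}_i=[{\bf o},{\bf h}]+R_i+\cdots+R_{i+m-1}$, we are free to shift all indices cyclically.

Deleting the top point of every vertical chord of $P$ leaves the set
$$T=I+R_1+\cdots+R_m,\qquad\mbox{where } I=\{t{\bf h}:\ 0\le t<1\}.$$
Let $T'$ be the part of $T$ over the interior of $Q$. The parts of $T$ over the vertex ${\bf q}_i$, over the closed side $[{\bf q}_i,{\bf q}_{i+1}]$ and over the open side $({\bf q}_i,{\bf q}_{i+1})$ are, respectively,
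$$G_i={\bf p}_i+I,\qquad F_i=G_i+R_i,\qquad F'_i=G_i+R'_i=G_{i+1}-R'_i.\eqno(2)$$
Thus $F_i$ is the disjoint union of $G_i$, $F'_i$ and $G_{i+1}$, and it does not meet $T'$.

\medskip\noindent
{\bf Lemma 4.} {\it Let ${\bf r}_i\in R_i$ and $\overline{\bf r}_i=t_i{\bf e}_i$ for $1\le i\le m$. If the sequence $t_1,\ldots,t_m$ is not monotone, then $I+{\bf r}_1+\cdots+{\bf r}_m\subset T'$. In particular, for $3\le j\le m-1$ and ${\bf r}\in R_1\setminus\{{\bf o}\}$,}
$$F_j-{\bf r}\subset T'\qquad\mbox{\it and}\qquad F_{m+j}+{\bf r}\subset T'.\eqno(3)$$

\noindent
{\bf Proof.} Suppose that $\sum t_i{\bf e}_i$ lies on a side of $Q$, parallel to ${\bf e}_l$ with $1\le l\le m$. A linear function which attains its maximum over $Q$ on this side must attain its maximum over each $[{\bf o},{\bf e}_i]$ at $t_i{\bf e}_i$. So the sequence is $(1,\ldots,1,t_l,0,\ldots,0)$ or $(0,\ldots,0,t_l,1,\ldots,1)$, and is monotone.

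To get (3), note that
$$F_j=I+{\bf g}_1+\cdots+{\bf g}_{j-1}+R_j,\qquad F_{m+j}=I+R_j+{\bf g}_{j+1}+\cdots+{\bf g}_m.$$
A point of $F_j-{\bf r}$ is represented with ${\bf r}_1={\bf g}_1-{\bf r}$ and $t_1<t_2=1>t_m$. A point of $F_{m+j}+{\bf r}$ is represented with ${\bf r}_1={\bf r}$ and $t_1>t_2=0<t_m$. \hfill{$\Box$}

\vspace{0.6cm}
\noindent
{\Large\bf 4. Edge Points and Mixed Points}

\medskip\noindent
From now on, $P+X$ is a $k$-fold translative tiling. For any ${\bf v}\in\mathbb{E}^3$, let $a_i({\bf v})$, $b_i({\bf v})$ and $\varphi({\bf v})$ be the numbers of ${\bf x}\in X$, counted with multiplicity, for which ${\bf v}-{\bf x}$ lies in $G_i$, $F'_i$ and $T'$, respectively. Put $\ell({\bf v})=b_1({\bf v})+\cdots+b_{2m}({\bf v})$. We omit ${\bf v}$ when it is understood.

\medskip\noindent
{\bf Lemma 5.} {\it At every point ${\bf v}$, and for every $i$,
$$a_i+b_i=a_{i+m+1}+b_{i+m}.\eqno(4)$$
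The number $\kappa=a_i+a_{i+m}$ does not depend on $i$, and}
$$2k=2\varphi+\ell+(m-1)\kappa.\eqno(5)$$

\noindent
{\bf Proof.} Only finitely many tiles come near ${\bf v}$. Hence, for small $\varepsilon>0$, the point ${\bf v}+\varepsilon{\bf h}$ lies on no non-vertical facet of any tile, and it lies in $P+{\bf x}$ exactly when ${\bf v}\in T+{\bf x}$. Near this point, each such tile coincides with the vertical cylinder over $Q+\overline{\bf x}$. So the polygons $Q+\overline{\bf x}$ with ${\bf v}\in T+{\bf x}$ cover a neighbourhood of $\overline{\bf v}$ exactly $k$ times, apart from their boundaries.

Consider the ray from $\overline{\bf v}$ in the direction ${\bf e}_i$. Near $\overline{\bf v}$, it bounds $a_i+b_i$ of these polygons lying on its left, and $a_{i+m+1}+b_{i+m}$ lying on its right. The multiplicity is the same on both sides, which is (4). Adding the equations (4) for $i$ and $i+m$ gives $a_i+a_{i+m}=a_{i+1}+a_{i+m+1}$, so $\kappa$ is independent of $i$.

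Finally, opposite angles of $Q$ are equal, and $m$ consecutive angles add up to $(m-1)\pi$. Summing the angles of the polygons at $\overline{\bf v}$ gives $2\pi k=2\pi\varphi+\pi\ell+(m-1)\pi\kappa$. \hfill{$\Box$}

\medskip\noindent
{\bf Definition 2.} We call ${\bf v}$ an {\it edge point} if $\kappa({\bf v})>0$, that is, if ${\bf v}\in G_i+X$ for some $i$. An edge point is {\it mixed} if $\ell({\bf v})>0$, and it is of {\it type $i$} if $b_i({\bf v})>0$.

\medskip\noindent
{\bf Corollary 1.} {\it An edge point belongs to $F_j+X$ for every $j$.}

\medskip\noindent
{\bf Proof.} By (4), we have $a_j+b_j+a_{j+1}\ge a_{j+m+1}+a_{j+1}=\kappa>0$. \hfill{$\Box$}

\medskip\noindent
{\bf Lemma 6.} {\it If $m\ge4$ and ${\bf v}$ is a mixed point, then $\varphi({\bf v})\ge2$.}

\medskip\noindent
{\bf Proof.} We may suppose that ${\bf v}$ is of type $1$. By (1) and (2), there are ${\bf r},{\bf s}\in R'_1$ with
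$${\bf r}+{\bf s}={\bf g}_1,\qquad {\bf v}-{\bf r}\in G_1+X,\qquad {\bf v}+{\bf s}\in G_2+X.\eqno(6)$$
Corollary 1 provides ${\bf y},{\bf z}\in X$ with ${\bf v}-{\bf r}\in F_{m+3}+{\bf y}$ and ${\bf v}+{\bf s}\in F_3+{\bf z}$. By (3), ${\bf v}$ lies in both $T'+{\bf y}$ and $T'+{\bf z}$. The point ${\bf v}+{\bf s}=({\bf v}-{\bf r})+{\bf g}_1$ lies in $T'+{\bf y}$, again by (3), but not in $T'+{\bf z}$. So ${\bf y}\ne{\bf z}$. \hfill{$\Box$}

\vspace{0.6cm}
\noindent
{\Large\bf 5. Proofs of the Theorems}

\medskip\noindent
{\bf Lemma 7.} {\it If $m\ge4$ and there is a mixed point, then $2k\ge m+5$.}

\medskip\noindent
{\bf Proof.} Suppose that $2k\le m+4$. By (5) and Lemma 6, every mixed point has $\varphi=2$ and $\kappa=\ell=1$. At a point of type $1$, the equations (4) with $i=1,\ m+1,\ m+2,\ 2m$ therefore read
$$a_1+1=a_{m+2},\qquad a_{m+1}=a_2+1,\qquad a_{m+2}=a_3,\qquad a_{2m}=a_{m+1}.$$
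This, and the same computation with the indices shifted by $m$, shows that
$$\begin{array}{ll}
\mbox{a point of type $1$ lies in $G_j+X$}&\mbox{for } j=m+1,\ m+2,\ 3,\ 2m;\\[2pt]
\mbox{a point of type $m+1$ lies in $G_j+X$}&\mbox{for } j=1,\ 2,\ m+3,\ m.
\end{array}\eqno(7)$$
By (2), $F'_{m+1}=G_{m+1}-R'_1=G_{m+2}+R'_1$ and $F'_1=G_1+R'_1=G_2-R'_1$. So (7) yields the following rule: {\it if ${\bf w}$ is of one of the types $1$ and $m+1$, then every edge point in ${\bf w}\pm R'_1$ is of the other type.}

After shifting the indices, take a point ${\bf v}$ of type $1$, and choose ${\bf r}$ and ${\bf s}$ as in (6). By the rule, the edge points ${\bf v}-{\bf r}$ and ${\bf v}+{\bf s}$ are of type $m+1$. Next, ${\bf v}$ lies in both $G_{m+1}+X$ and $G_{m+2}+X$, and $G_{m+2}=G_{m+1}-{\bf g}_1$. Hence
$${\bf v}-{\bf g}_1=({\bf v}-{\bf r})-{\bf s}\qquad\mbox{and}\qquad {\bf v}+{\bf g}_1=({\bf v}+{\bf s})+{\bf r}$$
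are edge points, and by the rule they are of type $1$. Now (7) provides ${\bf x}_1,\ldots,{\bf x}_4\in X$ with
$$\begin{array}{ll}
{\bf v}-{\bf g}_1\in G_{2m}+{\bf x}_1,\qquad&{\bf v}-{\bf r}\in G_{m+3}+{\bf x}_2,\\[2pt]
{\bf v}+{\bf s}\in G_m+{\bf x}_3,&{\bf v}+{\bf g}_1\in G_3+{\bf x}_4.
\end{array}\eqno(8)$$
The four edges in (8) are contained in $F_{2m-1}$, $F_{m+3}$, $F_{m-1}$ and $F_3$, respectively, so (3) applies to them. It shows that ${\bf v}\in T'+{\bf x}_i$ for $i=1,2,3,4$, and also that
$${\bf v}-{\bf r}\in T'+{\bf x}_1,\qquad {\bf v}+{\bf s}\in T'+{\bf x}_2,\qquad {\bf v}+{\bf s}\in T'+{\bf x}_4.$$
Comparison with (8) gives ${\bf x}_1\ne{\bf x}_2$, ${\bf x}_2\ne{\bf x}_3$ and ${\bf x}_3\ne{\bf x}_4$. Since $\varphi({\bf v})=2$, it follows that ${\bf x}_1={\bf x}_3$ and ${\bf x}_2={\bf x}_4$. Projecting (8), we obtain
$${\bf q}_m-{\bf q}_{2m}={\bf e}_1+\overline{\bf s},\qquad {\bf q}_3-{\bf q}_{m+3}={\bf e}_1+\overline{\bf r}.$$
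Thus the diagonals $[{\bf q}_m,{\bf q}_{2m}]$ and $[{\bf q}_3,{\bf q}_{m+3}]$ are both parallel to ${\bf e}_1$. Both pass through the centre of $Q$, so they coincide. This is impossible for $m\ge4$. \hfill{$\Box$}

\medskip\noindent
{\bf Lemma 8.} {\it If $m\ge4$ and there is no mixed point, then some edge point has $\varphi\ge3$, and so $2k\ge m+5$.}

\medskip\noindent
{\bf Proof.} By (4), $a_i=a_{i+m+1}$ at every edge point, and at all other points both numbers vanish. Let $Y$ be the point set $I+X$, so that $G_i+X=Y+{\bf p}_i$. Then, for all $i$,
$$Y+{\bf p}_i=Y+{\bf p}_{i+m+1}=Y+{\bf p}_{i+2}.\eqno(9)$$
Hence each ${\bf g}_i+{\bf g}_{i+1}$ is a period of $Y$, that is, translation by it maps $Y$ onto itself. Taking alternating sums, we see that ${\bf g}_i+{\bf g}_j$ is a period whenever $i+j$ is odd.

Fix ${\bf v}\in Y$, which is an edge point. For $S\subset\{1,\ldots,m\}$, put ${\bf g}_S=\sum_{i\in S}{\bf g}_i$ and ${\bf e}_S=\overline{\bf g}_S$. Call $S$ {\it admissible} if ${\bf g}_S$ is a period of $Y$ and the indicator sequence of $S$ is not monotone. For such a set, ${\bf v}-{\bf g}_S\in I+{\bf x}$ for some ${\bf x}\in X$. Then ${\bf v}\in T'+{\bf x}$ by Lemma 4, and $\overline{\bf x}=\overline{\bf v}-{\bf e}_S$. So $\varphi({\bf v})$ is at least the number of distinct vectors ${\bf e}_S$ with $S$ admissible.

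\medskip\noindent
{\bf Case 1.} {\it $m$ is even.} Since $m+1$ is prime to $2m$, all the sets $Y+{\bf p}_i$ coincide by (9), and every ${\bf g}_i$ is a period. The sets $\{2\}$, $\{3\}$ and $\{2,3\}$ are admissible and give three distinct vectors.

\medskip\noindent
{\bf Case 2.} {\it $m$ is odd.} Then $m\ge5$, and the five sets
$$\{2,3\},\qquad\{3,4\},\qquad\{1,4\},\qquad\{1,2,4,5\},\qquad\{2,5\}$$
are admissible. Arrange them in a cycle in this order. The vectors of two neighbouring sets differ by $\pm{\bf e}_i\pm{\bf e}_j$ with $1\le i<j\le5$, which is not zero. A cycle of length five cannot be properly coloured with two colours, so at least three of the five vectors are distinct.

\medskip
In both cases $\varphi({\bf v})\ge3$, and (5) gives $2k\ge6+(m-1)$. \hfill{$\Box$}

\bigskip\noindent
{\bf Proof of Theorem 2.} By Lemma 3 the tile is a zonotope, so the preceding results apply to each of its belts. If a belt has $2m\ge8$ facets, Lemmas 7 and 8 give $2k\ge m+5$, that is, $2m\le4k-10$. \hfill{$\Box$}

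\medskip\noindent
{\bf Proof of Theorem 1.} For $k\le4$, Lemma 3 and Theorem 2 show that the tile is a zonotope whose belts have four or six facets. Lemmas 2 and 1 complete the proof. \hfill{$\Box$}

\medskip\noindent
{\bf Proof of Theorem 3.} Let $k=6$. By Theorem 2, only $m=6$ and $m=7$ have to be excluded.

Suppose that there is a mixed point ${\bf v}$. The proof of Lemma 6 can be repeated with $F_{m+5}$ and $F_5$ in place of $F_{m+3}$ and $F_3$, which gives ${\bf y}',{\bf z}'\in X$ in addition to ${\bf y},{\bf z}$. As before, each of ${\bf y},{\bf y}'$ differs from each of ${\bf z},{\bf z}'$. Also ${\bf y}\ne{\bf y}'$ and ${\bf z}\ne{\bf z}'$, because $F_{m+3}\cap F_{m+5}=F_3\cap F_5=\emptyset$. So $\varphi({\bf v})\ge4$, and (5) gives $12\ge8+1+5$, which is false.

Otherwise, take ${\bf v}$ as in the proof of Lemma 8. If $m=6$, all the sets $G_i+X$ coincide, so $\kappa({\bf v})\ge2$, and (5) gives $12\ge6+10$. If $m=7$, the admissible sets $\{1,4\}$, $\{3,4\}$, $\{4,5\}$ and $\{4,7\}$ show that $\varphi({\bf v})\ge4$, and (5) gives $12\ge8+6$. Both inequalities are false. \hfill{$\Box$}

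\bigskip
We close with two questions which the argument does not answer. The first is beyond its reach because multiple tiles in higher dimensions need not be zonotopes.

\medskip\noindent
{\bf Problem 1.} For $n\ge4$ and $k\le4$, must a $k$-fold translative tile in $\mathbb{E}^n$ be a parallelohedron?

\medskip\noindent
{\bf Problem 2.} Which zonotopes whose belts have at most ten facets are sixfold translative tiles in $\mathbb{E}^3$?

\end{document}
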